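\documentclass[aps,prd,onecolumn,10pt,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\hG}{\hat G}
\newcommand{\bx}{\bm{x}}
\newcommand{\bX}{\bm{X}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sG}{\mathsf{G}}

\begin{document}

\title{Generalized Hybrid Metric-Palatini Gravity Beyond the Linear Weak-Field Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We take the weak-field limit of ghost- and tachyon-free $f(R,\cR)$ gravity beyond the linear approximation. At Newtonian order, without expanding $f$, we prove that convexity of $f$ limits the scalar contribution to one third of the Newtonian potential for any source, and we bound the error of the two-Yukawa formula uniformly in the scalar masses. We then obtain the complete first post-Newtonian metric of a static spherical body for arbitrary scalar masses, and the periapsis advance for arbitrary eccentricity. Suppose that one mode is heavy, the other is light, and the Hessian of $f$ stays within a fixed factor of its background value. We show that all higher derivatives of $f$ then drop out, and that the parameter $\beta$ is fixed by the weight $\chi$ of the light mode, a sign, and the background value of $s^2=-f_{,\cR}/(f_{,R}+f_{,\cR})$. The result corrects the periapsis advance previously obtained from the linearized metric, and the same Mercury data give $\chi\lesssim2.6\times10^{-4}$ in place of $1.08\times10^{-3}$. Measurements of $\beta$ give a new constraint, $\chi\lesssim1.5\times10^{-2}s^{2/3}$, which is stronger than the Cassini bound for $10^{-12}\lesssim s^2\lesssim10^{-8}$.
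\end{abstract}

\maketitle

\section{Introduction}

Attempts to explain cosmic acceleration by modifying General Relativity (GR) usually introduce a light scalar field, which must then pass the tests available in the Solar System. Hybrid metric-Palatini gravity \cite{Harko} can do so without screening. Its Lagrangian is $R+\xi(\cR)$, where $R$ is the Ricci scalar of the metric and $\cR$ is that of an independent connection. In the generalized hybrid theories (GHT) the Lagrangian is a function $f(R,\cR)$, and two scalar modes propagate \cite{Flanagan,Tamanini}.

The linearized GHT are well understood. Their propagator was studied in \cite{Koivisto,Ramirez}, and the field of a point mass in \cite{Bombacigno,Rosa}. The closest work to ours is that of Melgarejo and Perez Bergliaffa \cite{MP}. They derived the conditions that exclude ghosts and tachyons, and showed that the potential of an extended source has two Yukawa terms, with amplitudes $\chi/3$ and $(1-\chi)/3$. From the periapsis advance of nearly circular orbits they inferred $\chi\lesssim1.08\times10^{-3}$ for a long-ranged mode.

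Two things are missing from the linear theory. First, a weak potential does not imply that $f$ is close to its quadratic Taylor polynomial, since the curvature inside a star can exceed the squared mass of the light mode by many orders of magnitude. Second, the periapsis advance depends on $g_{00}$ at second order in the potential. That order is known for several massless scalars \cite{DEF}, for one massive scalar \cite{Hohmann13,Hohmann17,Karam}, and for $R+\xi(\cR)$ \cite{Dyadina}. For several massive scalars we know only of first-order results \cite{Hohmann16}, and the second-order calculation for GHT is left open in \cite{MP}.

Here we shall treat both problems. We derive bounds on the Newtonian potential that hold to all orders in $f$, and we solve the second-order equations for arbitrary scalar masses. For one heavy and one light mode we find
\begin{equation}
\beta-1=\frac{\chi(1-\chi)}{2(3+\chi)^2}\left[\chi-\frac{\sigma}{s}\sqrt{\chi(1-\chi)}\right],
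\qquad
\vartheta=\frac{2\pi\mu}{r_p(1-e^2)}\left[\frac{9-\chi}{3+\chi}-(\beta-1)\right].
\label{main}
\end{equation}
Here $\vartheta$ is the advance per orbit, $\mu$ is the observed gravitational parameter, $r_p$ is the semimajor axis and $e$ is the eccentricity. The constants $s$ and $\sigma=\pm1$, defined below, involve only first and second derivatives of $f$. The formula of \cite{MP} has $9+\chi$ in place of $9-\chi$, and we shall trace the difference to a missing second-order term. As usual, the post-Newtonian expansion is treated as a formal expansion in the strength of the source. Our inequalities are proved for the equations at the order stated.

The paper is organized as follows. Section~\ref{action} presents the field equations and our assumptions on $f$. The static equations, the scalar modes and the positivity of the energy are discussed in Sect.~\ref{modes}. Section~\ref{pheno} contains the Newtonian bounds, the second-order metric, the derivation of Eq.~\eqref{main} and the comparison with data. Some closing comments are given in Sect.~\ref{concl}. The decoupling of the heavy mode is proved in Appendix~\ref{appA}, and known limits are recovered in Appendix~\ref{appB}.

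We use $\kappa=8\pi G$, $c=\hbar=1$ and the signature $(-,+,+,+)$. A superscript $(0)$ denotes evaluation at $R=\cR=0$.

\section{Action and field equations}
\label{action}

The theory is defined by
\begin{equation}
S=\frac1{2\kappa}\int d^4x\sqrt{-g}\,f(R,\cR)+S_m[g],
\end{equation}
with a torsionless independent connection. The connection equation makes it compatible with $f_{,\cR}\,g_{\mu\nu}$, and the curvature scalars then obey \cite{Bombacigno,MP}
\begin{equation}
3\Box f_{,R}+f_{,R}R+f_{,\cR}\cR-2f=\kappa T,
\qquad
3\Box f_{,\cR}-f_{,\cR}(R-\cR)-\frac{3}{2f_{,\cR}}(\partial f_{,\cR})^2=0 .
\label{traces}
\end{equation}
A Minkowski background requires $f^{(0)}=0$. The sign conditions that exclude ghosts and tachyons \cite{Bombacigno,MP} say that the Hessian $f''$ is positive definite at the origin, and that
\begin{equation}
a\equiv f^{(0)}_{,R}+f^{(0)}_{,\cR}>0,
\qquad
s^2\equiv-f^{(0)}_{,\cR}/a>0 .
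\end{equation}
We adopt these conditions, take $s>0$, and write $\hG=G/a$.

Let $f$ be smooth on a convex region $D$ of the $(R,\cR)$ plane that contains the origin and the curvatures reached by the solution. We shall use two assumptions.
\begin{enumerate}
\item[(H1)] $\det f''\neq0$ on $D$. By continuity $f''$ is then positive definite on $D$, so $f$ is convex.
\item[(H2)] For some $K\ge1$, $K^{-1}f''^{(0)}\le f''\le Kf''^{(0)}$ on $D$, as quadratic forms.
\end{enumerate}
Assumption (H1) is the usual condition for the two-scalar representation to exist, and is made throughout. Assumption (H2) is used only where stated. A quadratic $f$ has $K=1$. Chameleon screening \cite{Khoury}, in which a mass changes greatly with the density, needs a very large $K$.

It is convenient to define
\begin{equation}
\bX=\tfrac13\bigl(R,\;s(R-\cR)\bigr),
\qquad
F(\bX)=\frac{f-f^{(0)}_{,R}R-f^{(0)}_{,\cR}\cR}{3a},
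\qquad
\bx=(u,v)=\frac{\partial F}{\partial\bX},
\end{equation}
so that
\begin{equation}
f_{,R}+f_{,\cR}=a(1+u),\qquad f_{,\cR}=-as(s+v).
\label{uv}
\end{equation}
By (H1) the map $\bX\mapsto\bx$ is invertible. The Legendre transform $V(\bx)=\bx\cdot\bX-F$ has gradient $\bX$ and Hessian $\sH=(F'')^{-1}$. Since $F$ is convex and vanishes with its gradient at the origin,
\begin{equation}
0\le V\le\bx\cdot\bX .
\label{Vpos}
\end{equation}
The sum of Eqs.~\eqref{traces}, and the second of them, become
\begin{equation}
\Box u+\frac{s(\partial v)^2}{2(s+v)}=(1+u)V_{,u}-2V+\frac{8\pi\hG}{3}T,
\qquad
\Box v-\frac{(\partial v)^2}{2(s+v)}=\Bigl(1+\frac vs\Bigr)V_{,v}.
\label{exact}
\end{equation}
In these variables the Einstein-frame action \cite{Tamanini,Rosa}, for the metric $\hat g_{\mu\nu}=(1+u)g_{\mu\nu}$, is
\begin{equation}
S=\frac{a}{2\kappa}\int d^4x\sqrt{-\hat g}\left[\hat R-\frac32\mathcal G_{ij}\,\partial x_i\cdot\partial x_j-\frac{3V}{(1+u)^2}\right]+S_m,
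\qquad
\mathcal G=\frac{du^2}{(1+u)^2}+\frac{dv^2}{(1+u)(1+v/s)} .
\label{einstein}
\end{equation}

\section{Weak-field equations and physical modes}
\label{modes}

Consider a static perfect fluid with energy density $\varrho\ge0$ and pressure $p$, both smooth and of compact support. We write $d\hat s^2=-e^{-2w}dt^2+e^{2w}k_{ab}\,dy^ady^b$. The physical metric is then
\begin{equation}
ds^2=-e^{-2W}dt^2+e^{2\Psi}k_{ab}\,dy^ady^b,
\qquad
W=w+\tfrac12\ln(1+u),\qquad \Psi=w-\tfrac12\ln(1+u).
\label{metric}
\end{equation}
With $\nabla$ the derivative associated with $k_{ab}$, the time-time Einstein equation and Eqs.~\eqref{exact} read
\begin{align}
\nabla^2w&=-\frac{e^{2w}}{(1+u)^2}\Bigl[4\pi\hG(\varrho+3p)-\tfrac32V\Bigr],
\label{weq}\\
\nabla^2u&=\frac{(\nabla u)^2}{1+u}-\frac{s(\nabla v)^2}{2(s+v)}
+e^{2w}\left[V_{,u}-\frac{2V+\frac{8\pi}{3}\hG(\varrho-3p)}{1+u}\right],
\label{ueq}\\
\nabla^2v&=\frac{\nabla u\cdot\nabla v}{1+u}+\frac{(\nabla v)^2}{2(s+v)}+e^{2w}\,\frac{1+v/s}{1+u}\,V_{,v}.
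\label{veq}
\end{align}
The remaining Einstein equations are
\begin{equation}
R_{ab}[k]=2\partial_aw\,\partial_bw+\tfrac32\mathcal G_{ij}\partial_ax_i\,\partial_bx_j+\frac{e^{2w}(3V-16\pi\hG p)}{(1+u)^2}\,k_{ab}.
\label{keq}
\end{equation}

The field is weak when $w$, $u$ and $v$ are small and $|v|\ll s$. We count $w$, $\bx$, $\bX$ and $\varrho$ as first-order quantities and $p$ as second order. This does not require expanding the relation between $\bx$ and $\bX$. By Eq.~\eqref{Vpos}, $V$ is of second order, and so is the whole right-hand side of Eq.~\eqref{keq}. Hence we may set $k_{ab}=\delta_{ab}$ when computing $W$ to second order and $\Psi$ to first order. This is the accuracy needed for first post-Newtonian motion.

The linear modes are governed by the symmetric matrix $\sM=\sH^{(0)}$, with
\begin{equation}
\sM^{-1}=\frac3a
\begin{pmatrix}
f^{(0)}_{,RR}+2f^{(0)}_{,R\cR}+f^{(0)}_{,\cR\cR}&\;-(f^{(0)}_{,R\cR}+f^{(0)}_{,\cR\cR})/s\\[3pt]
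-(f^{(0)}_{,R\cR}+f^{(0)}_{,\cR\cR})/s& f^{(0)}_{,\cR\cR}/s^2
\end{pmatrix}.
\label{Minv}
\end{equation}
Let $m_-^2\le m_+^2$ be the eigenvalues of $\sM$. We denote its unit eigenvectors by
\begin{equation}
\bm e_-=(c_-,d_-)=(\cos\theta,\sin\theta),\qquad
\bm e_+=(c_+,d_+)=(\sin\theta,-\cos\theta),
\end{equation}
and set $x_\pm=\bm e_\pm\cdot\bx$, $\cos\theta=\sqrt\chi$ and $\sin\theta=\sigma\sqrt{1-\chi}$. The second column of Eq.~\eqref{Minv} gives
\begin{equation}
\sigma=-\operatorname{sgn}\bigl(f^{(0)}_{,R\cR}+f^{(0)}_{,\cR\cR}\bigr),
\qquad
-3\,\frac{f^{(0)}_{,\cR\cR}}{f^{(0)}_{,\cR}}=\frac{1-\chi}{m_-^2}+\frac{\chi}{m_+^2}.
\end{equation}
This relation, with the trace and determinant of Eq.~\eqref{Minv}, shows that $m_\pm$ and $\chi$ are the quantities so named in \cite{MP}.

For later use, note that $\bX=\bar\sH\bx$, where $\bar\sH^{-1}=\int_0^1F''(t\bX)\,dt$. Under (H2), both $\sH$ and $\bar\sH$ lie between $\sM/K$ and $K\sM$. Since $\sH_{+-}^2\le\sH_{++}\sH_{--}$, both satisfy
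\begin{equation}
\sH_{++}\ge\nu^2\equiv\frac{m_+^2}{K},
\qquad
|\sH_{ij}|\le Km_im_j,
\qquad
|\sH_{+-}|\le\eta\,\sH_{++},\qquad \eta\equiv K\frac{m_-}{m_+}.
\label{Hbounds}
\end{equation}
In terms of the norm $\|\bx\|^2=m_-^2x_-^2+m_+^2x_+^2$, we also have
\begin{equation}
|X_i|\le Km_i\|\bx\|,\qquad |X_i-m_i^2x_i|\le(K-1)m_i\|\bx\|,\qquad V\le K\|\bx\|^2 .
\label{Xbounds}
\end{equation}

\subsection{Degenerate cases}

The analysis of \cite{MP} assumes $m_+\neq m_-$ and $f^{(0)}_{,R\cR}+f^{(0)}_{,\cR\cR}\ne0$. The latter is not a stability condition \cite{Ramirez}, and neither restriction is needed here. If either fails, $\sM$ is diagonal. One can then take $\chi=0$ or $1$ and either value of $\sigma$, and the equations below hold unchanged.

\subsection{Stability beyond the linear level}

Convexity also excludes negative energies in the full theory, by the argument that Strominger used for $R+R^2$ gravity \cite{Strominger}. Where $1+u>0$ and $s+v>0$, the metric $\mathcal G$ is positive definite. Since $V\ge0$, the scalars in Eq.~\eqref{einstein} obey the dominant energy condition. For matter, this condition is conformally invariant.

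The positive energy theorem \cite{PET} states that complete asymptotically flat initial data obeying this condition have nonnegative ADM energy, which vanishes only for Minkowski spacetime. The energies of $g$ and $\hat g$ coincide if $u=o(r^{-1})$ and $\partial u=o(r^{-2})$. The theorem therefore holds for $g$, for data of any amplitude with this decay, provided that $f_{,R}+f_{,\cR}>0$, $f_{,\cR}<0$, and matter obeys the dominant energy condition.

\section{Weak-field phenomenology}
\label{pheno}

\subsection{Gravitational potential to all orders in $f$}
\label{newton}

At first order, Eqs.~\eqref{weq}--\eqref{veq} reduce to
\begin{equation}
\nabla^2w=-4\pi\hG\varrho,
\qquad
\nabla^2\bx=\bX(\bx)-\frac{8\pi\hG}{3}\varrho\,\bm e_u,
\qquad \bm e_u=(1,0).
\label{N}
\end{equation}
The second equation is still nonlinear. We consider solutions that vanish at infinity together with their gradients. The Newtonian potential and the ratio $\gamma=\Psi/W$ are
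\begin{equation}
U=-w(1+\Delta),\qquad \gamma=\frac{1-\Delta}{1+\Delta},\qquad \Delta=\frac{u}{2w}.
\end{equation}
Let $\sG_m=(m^2-\nabla^2)^{-1}$ and $Y_m=4\pi\hG\,\sG_m\varrho$, so that $w=Y_0$. The kernel of $\sG_m$ is positive and decreases with $m$, and
\begin{equation}
0\le m^2\sG_mw=w-Y_m\le w .
\label{resolvent}
\end{equation}
Replacing $\bX$ by $\sM\bx$ gives the result of \cite{MP},
\begin{equation}
x_i^{\rm lin}=\tfrac23c_iY_{m_i},
\qquad
\Delta^{\rm lin}=\frac{\chi Y_{m_-}+(1-\chi)Y_{m_+}}{3w}.
\label{lin}
\end{equation}
We now study Eq.~\eqref{N} without this replacement. The tools are the maximum principle and Kato's inequality \cite{Kato}, in the form $\nabla^2|\bx|\ge\bx\cdot\nabla^2\bx/|\bx|$ where $\bx\ne0$.

\paragraph{Size of the scalar fields.}
The difference $\bm d$ of two solutions obeys $\nabla^2|\bm d|^2\ge2\bm d\cdot\nabla^2\bm d\ge0$, by convexity of $F$. Hence there is at most one solution. Next, $\bx\cdot\bX\ge0$ implies $\nabla^2|\bx|\ge\frac23\nabla^2w$. The function $|\bx|-\frac23w$ is thus subharmonic wherever it is positive, and it vanishes at infinity. It follows that
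\begin{equation}
|\bx|\le\tfrac23w,\qquad |\Delta|\le\tfrac13,\qquad \tfrac12\le\gamma\le2,
\label{third}
\end{equation}
everywhere and for a source of any shape. The constant $1/3$ is optimal, since Eq.~\eqref{lin} approaches it as $m_\pm\to0$.

\paragraph{Size of the scalar force.}
Let the source be spherical with $\varrho'\le0$, where a prime denotes $d/dr$. By uniqueness the solution is spherical too. With $\mathcal D=\nabla^2-2/r^2$, differentiation of Eq.~\eqref{N} gives
\begin{equation}
\mathcal D|w'|=4\pi\hG\varrho',
\qquad
\mathcal D\bx'=\sH\bx'-\frac{8\pi\hG}{3}\varrho'\,\bm e_u .
\end{equation}
Since $\sH>0$, the function $\Phi=|\bx'|-\frac23|w'|$ obeys $\mathcal D\Phi\ge0$ wherever it is positive. It vanishes at $r=0$ and at infinity, and a positive maximum would have $\mathcal D\Phi<0$. Therefore
\begin{equation}
|\bx'|\le\tfrac23|w'| ,
\label{force}
\end{equation}
and the scalar force $|u'|/2$ never exceeds $|w'|/3$.

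\paragraph{Error of the two-Yukawa formula.}
Assume now (H2), for a source of any shape, and let $\Phi=|x_+|-\frac23(\eta w+Y_\nu)$. Where $\Phi>0$, Eqs.~\eqref{Hbounds} and \eqref{third} give
\begin{equation}
\nabla^2|x_+|\ge\bar\sH_{++}\bigl(|x_+|-\eta|x_-|\bigr)-\frac{8\pi\hG}{3}\varrho
\ge\nu^2\Bigl(|x_+|-\tfrac23\eta w\Bigr)-\frac{8\pi\hG}{3}\varrho .
\end{equation}
Using $\nabla^2Y_\nu=\nu^2Y_\nu-4\pi\hG\varrho$ and $\nabla^2w\le0$, we get $\nabla^2\Phi\ge\nu^2\Phi$ there. Hence $\Phi\le0$, and
\begin{equation}
\|\bx\|\le m_-|x_-|+m_+|x_+|\le\tfrac23\bigl[(1+K)m_-w+m_+Y_\nu\bigr].
\label{norm}
\end{equation}
Equations~\eqref{N} and \eqref{Xbounds} imply $|x_i-x_i^{\rm lin}|\le(K-1)m_i\sG_{m_i}\|\bx\|$. The terms on the right are estimated with Eq.~\eqref{resolvent} and the identity $\sG_0Y_\nu=\sG_\nu w$:
\begin{equation}
m_im_-\sG_{m_i}w\le w,\qquad
m_+^2\sG_{m_+}Y_\nu\le w,\qquad
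m_-m_+\sG_{m_-}Y_\nu\le m_+^2\sG_\nu w\le Kw .
\end{equation}
Thus $|x_i-x_i^{\rm lin}|\le\frac23(K-1)(2K+1)w$. Since $|c_-|+|c_+|\le\sqrt2$,
\begin{equation}
|\Delta-\Delta^{\rm lin}|\le\frac{\sqrt2}{3}(K-1)(2K+1).
\label{error}
\end{equation}
This bound depends neither on the source nor on the scalar masses.

\paragraph{Charge of the light mode.}
Take a spherical source of radius $R_\star$ and mass $M=\int\varrho\,d^3y$. For $r>R_\star$, Gauss's law gives $r^2x_-'=-\frac23\sqrt\chi\,\hG M+\int_0^rt^2X_-\,dt$. We bound $X_-$ by Eqs.~\eqref{Xbounds} and \eqref{norm}, and use $w\le\hG M/r$ and $\int_0^\infty t^2Y_\nu\,dt=\hG M/\nu^2$. The result is
\begin{equation}
\Bigl|r^2x_-'+\tfrac23\sqrt\chi\,\hG M\Bigr|\le\tfrac23\hG MK^2\left(m_-^2r^2+\frac{m_-}{m_+}\right).
\label{charge}
\end{equation}
For well-separated masses, a long-ranged mode therefore keeps its linear charge even when $f$ is far from quadratic.

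\subsection{Second-order metric for arbitrary scalar masses}
\label{second}

In this subsection $f$ is expanded through its cubic Taylor term $f_3(R,\cR)$, and the masses are unrestricted. As in the massless case \cite{DEF}, the squared gradients are removed by using normal coordinates for $\mathcal G$,
\begin{equation}
\bar u=u-\frac{u^2}2+\frac{v^2}4,\qquad \bar v=v-\frac{uv}2-\frac{v^2}{4s}.
\label{normal}
\end{equation}
Define $\varrho_\pm=\varrho(1+2w-2u)\pm3p$. To second order, Eqs.~\eqref{ueq} and \eqref{veq} become
\begin{align}
\nabla^2\bar u&=(1+2w-u)V_{,u}+\tfrac12vV_{,v}-2V-\frac{8\pi\hG}{3}\varrho_-,\\
\nabla^2\bar v&=\Bigl(1+2w-\frac{3u}2+\frac v{2s}\Bigr)V_{,v}-\tfrac12vV_{,u}+\frac{4\pi\hG}{3}\varrho v .
\end{align}
The terms containing $V$ equal $1+2w$ times the gradient of $V/(1+u)^2$ with respect to $\bar\bx$. The Legendre transform has the expansion $V=\frac12\bx\cdot\sM\bx-f_3/(3a)$. Inverting Eq.~\eqref{normal}, we find $V/(1+u)^2=\frac12\bar\bx\cdot\sM\bar\bx+C(\bar\bx)$, where
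\begin{equation}
C(\bx)=-\frac{f_3(R,\cR)}{3a}-\frac u2\,\bx\cdot\sM\bx-\frac{v^2\cR}{12},
\qquad
R=3(\sM\bx)_u,\qquad \cR=R-\frac3s(\sM\bx)_v .
\label{cubic}
\end{equation}
Let $C_{ijk}$ be the third derivatives of $C$ in the basis $\bm e_\pm$. The field equations now take the form
\begin{align}
-\nabla^2w&=S_0\equiv4\pi\hG\varrho_+-\frac34\sum_im_i^2x_i^2,
\label{S0}\\
(m_k^2-\nabla^2)\bar x_k&=S_k\equiv\frac{8\pi\hG}{3}\Bigl(c_k\varrho_--\tfrac12d_k\varrho v\Bigr)-2m_k^2wx_k-\frac12\sum_{ij}C_{ijk}x_ix_j ,
\label{Sk}
\end{align}
where the first-order fields $w=Y_0$ and $x_i=x_i^{\rm lin}$ are used on the right. For any static source, the solution is $w=\sG_0S_0$ and $\bar x_k=\sG_{m_k}S_k$.

Outside a spherical source, $x_i^{\rm lin}=A_ie^{-m_ir}/r$. We define
\begin{equation}
A_i=\frac{8\pi\hG}{3}c_i\int_0^{R_\star}t^2\varrho\,\frac{\sinh m_it}{m_it}\,dt,
\qquad
q_k=\int_0^{R_\star}t^2S_k\,\frac{\sinh m_kt}{m_kt}\,dt,
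\qquad
q_0=\int_0^{R_\star}t^2S_0\,dt .
\end{equation}
On radial functions, $\sG_m$ has the kernel $t\,(e^{-m|r-t|}-e^{-m(r+t)})/(2mr)$. The exterior parts of the sources are sums of terms $e^{-nt}/t^2$. For $r>R_\star$, each of them contributes
\begin{align}
J(m,n)&=\frac1{2mr}\left[e^{mr}E_1\bigl((n+m)r\bigr)-e^{-mr}E_1\bigl((n+m)R_\star\bigr)+e^{-mr}\int_{R_\star}^re^{(m-n)t}\frac{dt}t\right],\\
J(0,n)&=\frac{e^{-nR_\star}-e^{-nr}}{nr}+E_1(nr),
\end{align}
where $E_1(z)=\int_z^\infty e^{-t}dt/t$. Since $\ln(1+u)=\bar u-\bar v^2/4$ at this order, the exterior metric \eqref{metric} is given by
\begin{align}
W={}&\frac{q_0}r+\frac12\sum_kc_kq_k\frac{e^{-m_kr}}r
-\frac1{8r^2}\Bigl(\sum_id_iA_ie^{-m_ir}\Bigr)^2
-\frac34\sum_im_i^2A_i^2J(0,2m_i)\nonumber\\
&-\hG M\sum_kc_km_k^2A_kJ(m_k,m_k)
-\frac14\sum_{ijk}c_kC_{ijk}A_iA_jJ(m_k,m_i+m_j),
\label{W2}\\
\Psi={}&\frac{\hG M}r-\frac12\sum_kc_kA_k\frac{e^{-m_kr}}r .
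\label{Psi1}
\end{align}
All sums run over $\pm$. The pressure and self-gravity of the source enter through $q_0$ and $q_\pm$. The expressions are regular at $m_+=m_-$.

\subsection{Hierarchical regime and the post-Newtonian parameter $\beta$}
\label{hier}

Let us consider an orbit of size $r_0$, contained in a vacuum shell whose radii are fixed multiples of $r_0$. The regime with one heavy and one light mode is defined by
\begin{equation}
\delta\equiv\frac{m_-}{m_+}+(m_-r_0)^2+\frac1{(m_+r_0)^2}\ll1 .
\end{equation}
Here $J(m_+,2m_-)\simeq(m_+r)^{-2}$, so Eq.~\eqref{W2} contains a term proportional to $C_{--+}/(m_+r)^2$. It describes the bending of the valley along which the light field moves, an effect known from multifield inflation \cite{Achucarro}. One might thus expect $\beta$ to be a free parameter, set by $f_3$.

Assumption (H2) prevents this. By Eq.~\eqref{Hbounds}, the valley $X_+=0$ has slope $|dx_+/dx_-|\le Km_-/m_+$, so it is nearly a straight line in the $(u,v)$ plane. We shall therefore assume (H2) and compute $\beta$ without expanding $f$.

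Let $\varphi$ be the length, measured with $\mathcal G$, along the line $x_+=0$. From Eq.~\eqref{einstein},
\begin{equation}
h^2\equiv\left(\frac{d\varphi}{dx_-}\right)^2=1-b\,x_-+\cO(x_-^2),
\qquad
b=\cos\theta\,(1+\cos^2\theta)+\frac{\sin^3\theta}{s}.
\label{h}
\end{equation}
Hence $x_-=\varphi+b\varphi^2/4$ to second order. On this line $u=x_-\cos\theta$, so that
\begin{equation}
\ln(1+u)=\varphi\cos\theta-\frac{\varphi^2}4\sin^2\theta\left(\cos^2\theta-\frac{\sin\theta\cos\theta}{s}\right)+\cO(\varphi^3).
\label{lnu}
\end{equation}

Set $\epsilon=\hG M/r_0$. We take the fields in the shell to be $\cO(\epsilon)$ and their derivatives to be $\cO(\epsilon/r_0)$, which is what Eqs.~\eqref{third} and \eqref{force} give at leading order. Appendix~\ref{appA} shows that the nonlinear equations \eqref{weq}--\eqref{veq} then imply
\begin{equation}
x_+=0,\qquad w=w_0+\frac Br,\qquad \varphi=\varphi_0+\frac Ar,
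\label{decouple}
\end{equation}
with errors $\cO(\delta\epsilon)$ in the fields and $\cO(\delta\epsilon/r_0)$ in their derivatives.

At leading order $B=\hG M$, and Eq.~\eqref{charge} gives $A=\frac23\hG M[\sqrt\chi+\cO(\delta)]$. The constants $w_0$ and $\varphi_0$ produce constant terms in $W$ and $\Psi$, which are removed by rescaling the coordinates. They also change the coefficient of $1/r$ at second order, as do the corrections to $A$ and $B$. These changes are absorbed in the gravitational parameter $\mu$ that is measured by orbits. Substituting Eqs.~\eqref{lnu} and \eqref{decouple} into Eq.~\eqref{metric}, we obtain
\begin{equation}
W=\frac\mu r-(\beta-1)\frac{\mu^2}{r^2},\qquad \Psi=\gamma\,\frac\mu r,
\qquad
\mu\simeq\hG M\Bigl(1+\frac\chi3\Bigr),\qquad \gamma=\frac{3-\chi}{3+\chi},
\label{ppn}
\end{equation}
with
\begin{equation}
\beta-1=\frac{A^2}{8\mu^2}\sin^2\theta\left(\cos^2\theta-\frac{\sin\theta\cos\theta}s\right)
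=\frac{\chi(1-\chi)}{2(3+\chi)^2}\left[\chi-\frac\sigma s\sqrt{\chi(1-\chi)}\right].
\label{beta}
\end{equation}
This is the standard post-Newtonian form, $g_{00}=-1+2\mu/r-2\beta\mu^2/r^2$ \cite{Will}. At this order, the third and higher derivatives of $f$ change the force only by a fraction $\cO(\delta)$. The linearized metric depends only on $a$, $\chi$ and $m_\pm$, so $\beta$ gives access to an additional parameter, $s$.

\subsection{Epicyclic radial frequency and periapsis advance}
\label{orbits}

Let $E$ and $L$ be the energy and angular momentum per unit mass of an equatorial geodesic of Eq.~\eqref{metric}, and let $\phi$ be the azimuth. The normalization of the four-velocity gives
\begin{equation}
L^2\left(\frac{d\ln r}{d\phi}\right)^2=Z-L^2,\qquad Z=r^2e^{2\Psi}\bigl(E^2e^{2W}-1\bigr).
\label{orbit}
\end{equation}
The advance per orbit is therefore
\begin{equation}
\vartheta=2\int_{r_{\min}}^{r_{\max}}\frac{L\,dr}{r\sqrt{Z-L^2}}-2\pi ,
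\label{quad}
\end{equation}
where the limits are the turning points.

Let a dot denote $d/d\ln r$. A circular orbit has $Z=L^2$ and $\dot Z=0$. Its radial and orbital frequencies obey $\Omega_{\rm rad}^2/\omega_0^2=-\frac12\,d^2\ln Z/d(\ln r)^2$. With $N=E^2e^{2W}/(E^2e^{2W}-1)$, we have $\dot Z/Z=2(1+\dot\Psi+N\dot W)$ and $\dot N=-2N(N-1)\dot W$. Eliminating $N$ by means of $\dot Z=0$ yields
\begin{equation}
\frac{\Omega_{\rm rad}^2}{\omega_0^2}=(1+\dot\Psi)\left(2+\frac{\ddot W}{\dot W}+2\dot\Psi+2\dot W\right)-\ddot\Psi .
\label{epi}
\end{equation}
Together with Eqs.~\eqref{W2} and \eqref{Psi1}, these formulas give the first post-Newtonian advance for any scalar masses and any eccentricity. Because of the ratio $\ddot W/\dot W$, the second-order part of $W$ contributes at the same order as the first-order part of $\Psi$.

In the hierarchical regime the orbit equation is elementary. At the order required,
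\begin{equation}
Z/r^2=2(\ln E+W)(1+\ln E+W+2\Psi).
\end{equation}
By Eq.~\eqref{ppn}, this is a quadratic polynomial in $1/r$ with leading coefficient $2\mu^2(2+2\gamma-\beta)$. Hence $1/r$ oscillates in $\phi$ with squared frequency $1-2\mu^2(2+2\gamma-\beta)/L^2$. Using $L^2=\mu r_p(1-e^2)$, we get
\begin{equation}
\vartheta=\frac{2\pi\mu}{r_p(1-e^2)}(2+2\gamma-\beta)
=\frac{2\pi\mu}{r_p(1-e^2)}\left[\frac{9-\chi}{3+\chi}-(\beta-1)\right].
\label{adv}
\end{equation}
A small extra radial acceleration $g_r$ adds $-(\mu e)^{-1}\int_0^{2\pi}r^2g_r\cos\phi\,d\phi$ to the advance, with $\phi$ measured from periapsis. The errors in Eq.~\eqref{decouple} thus change $\vartheta$ by $\cO(\delta/e)$. For Mercury, $\delta<10^{-17}$ if $m_+^{-1}\le1\,$m and $m_-^{-1}\ge1\,$kpc.

Let us compare Eq.~\eqref{adv} with \cite{MP}. In terms of the areal radius $\tilde r$,
\begin{equation}
-g_{00}=1-\frac{2\mu}{\tilde r}+2(\beta-\gamma)\frac{\mu^2}{\tilde r^2}.
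\end{equation}
Dropping the last term amounts to setting $\beta=\gamma$, which gives the factor $2+\gamma=(9+\chi)/(3+\chi)$ found there. But $1-\gamma\simeq2\chi/3$, so that term is as large as the effect being computed. In addition, the comparison with GR in \cite{MP} is made at fixed bare $GM$, whereas the orbits determine $\mu$. At fixed $\mu$, the fractional anomaly linear in $\chi$ is $-4\chi/9$, in place of the value $+\chi/9$ used there.

The finite range of the light mode is easily included when $f$ is quadratic. For $\chi\ll1$ and $m_-r_p\ll1$, Eq.~\eqref{lin} gives $g_r=\chi\mu m_-^2/6$. This produces the known Yukawa precession $\frac\pi3\chi m_-^2r_p^2\sqrt{1-e^2}$ \cite{Iorio}. The total anomaly is then
\begin{equation}
\Delta\vartheta\simeq-\frac{2\pi\mu}{r_p(1-e^2)}\left[\frac{4\chi}3\bigl(1-m_-^2\lambda_c^2\bigr)+\beta-1\right],
\qquad
\lambda_c^2=\frac{r_p^3(1-e^2)^{3/2}}{8\mu}.
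\label{anom}
\end{equation}
The mass of the light mode can thus be ignored only if $m_-\lambda_c\ll1$, which is much more restrictive than $m_-r_p\ll1$.

We now turn to the data. As in \cite{MP}, the bounds are estimates based on published fits, not on a new ephemeris. For $s\gg\sqrt\chi/24$, the term $\beta-1$ in Eq.~\eqref{anom} is small compared with $4\chi/3$. Requiring $|\Delta\vartheta|$ not to exceed the uncertainty per orbit, $\sigma_{\rm orb}$, gives
\begin{equation}
\chi\le\frac{\chi_\infty}{|1-m_-^2\lambda_c^2|},\qquad
\chi_\infty=\frac{3r_p(1-e^2)\,\sigma_{\rm orb}}{8\pi\mu}.
\label{chibound}
\end{equation}
Table~\ref{tab} lists the results for $\mu=1476.6\,$m and the data of \cite{Berry}, which are those used in \cite{MP}.

\begin{table}[h]
\caption{Coefficients of the $1\sigma$ bound \eqref{chibound}, and the earlier bounds from the same data.}
\label{tab}
\begin{tabular}{lcccccc}
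\hline\hline
Planet & $r_p/10^{11}\,$m & $e$ & $\sigma_{\rm orb}$ (rad) & $\lambda_c$ (AU) & $\chi_\infty$ & Ref.~\cite{MP}\\
\hline
Mercury & 0.579 & 0.206 & $5.8\times10^{-11}$ & $8.3\times10^2$ & $2.6\times10^{-4}$ & $1.08\times10^{-3}$\\
Venus & 1.082 & 0.007 & $9.8\times10^{-10}$ & $2.2\times10^3$ & $8.6\times10^{-3}$ & $3.39\times10^{-2}$\\
Earth & 1.496 & 0.017 & $3.4\times10^{-10}$ & $3.6\times10^3$ & $4.1\times10^{-3}$ & $1.62\times10^{-2}$\\
Mars & 2.279 & 0.093 & $6.4\times10^{-10}$ & $6.6\times10^3$ & $1.2\times10^{-2}$ & $4.63\times10^{-2}$\\
Saturn & 14.27 & 0.054 & $2.1\times10^{-8}$ & $1.0\times10^5$ & $2.5$ & $9.72$\\
\hline\hline
\end{tabular}
\end{table}

For $m_-^{-1}\gg830\,$AU, Mercury gives $\chi\lesssim2.6\times10^{-4}$. Near $830\,$AU the two terms linear in $\chi$ cancel for that planet. Saturn covers this gap, since it gives $\chi\lesssim2.3\times10^{-10}(m_-^{-1}/{\rm AU})^2$ for $10\ll m_-^{-1}/{\rm AU}\ll10^5$.

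When the mass of the light mode is negligible, the separate measurements of $\gamma$ and $\beta$ can also be used. The Cassini value $\gamma-1=(2.1\pm2.3)\times10^{-5}$ \cite{Bertotti} gives $\chi\lesssim3.8\times10^{-5}$ at $2\sigma$. This bound needs only the linear theory. The MESSENGER value $\beta-1=(-2.7\pm3.9)\times10^{-5}$ \cite{Park}, obtained with the Cassini result as an input, gives $|\beta-1|\le1.05\times10^{-4}$ at $2\sigma$. For small $\chi$ and $s\lesssim1$, Eq.~\eqref{beta} reduces to $\beta-1\simeq-\sigma\chi^{3/2}/(18s)$. Hence
\begin{equation}
\chi\lesssim1.5\times10^{-2}\left(\frac{-f^{(0)}_{,\cR}}{f^{(0)}_{,R}+f^{(0)}_{,\cR}}\right)^{1/3}.
\label{new}
\end{equation}
This is stronger than the Cassini bound for $s^2\lesssim10^{-8}$. At $s^2=10^{-12}$ it gives $\chi\lesssim1.5\times10^{-6}$, an improvement by a factor of $25$. The expansion still applies at that point: inside the Sun $|v|\simeq\frac23\sqrt\chi\,w\lesssim10^{-8}\ll s$, and at Mercury $\epsilon\simeq2.5\times10^{-8}\ll s$. We make no claim for much smaller $s$, where $v/s$ ceases to be small.

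\section{Concluding remarks}
\label{concl}

We have extended the weak-field limit of GHT to all orders in $f$ at the Newtonian level, and to second order in the potential. If the Hessian of $f$ remains nondegenerate, the linear stability conditions make $f$ convex. Convexity leads to positive energy and to the optimal bound $|\Delta|\le1/3$. The error of the two-Yukawa potential is controlled by the variation of the Hessian, through Eq.~\eqref{error}.

At second order, Eqs.~\eqref{W2} and \eqref{Psi1} give the metric of a spherical body for any pair of scalar masses. In the hierarchical regime, (H2) fixes $\beta$ and the periapsis advance in terms of the first and second derivatives of $f$. This corrects the advance found in \cite{MP}, tightens the resulting Mercury bound by a factor of four, and gives the constraint \eqref{new} on a parameter that the linearized metric does not measure.

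The formula for $\beta$ does not cover chameleon models, for which $K$ is too large for our error estimates to be useful. The bounds \eqref{third} and \eqref{force} apply to them as long as (H1) holds. We have not treated moving or compact sources. Neutron stars deserve a separate study, because for $\sigma=+1$ and $s\ll\sqrt\chi$ the quadratic term in Eq.~\eqref{lnu} is large and has the sign that leads to spontaneous scalarization \cite{DEF93}. Pulsar timing may then give tighter bounds than Eq.~\eqref{new}.

\appendix

\section{Decoupling of the heavy mode}
\label{appA}

Here we prove Eq.~\eqref{decouple}. We consider a spherical solution of Eqs.~\eqref{weq}--\eqref{veq}, with $k_{ab}=\delta_{ab}$, in a vacuum shell $r_1\le r\le r_2$. We assume (H2), together with $w,\bx=\cO(\epsilon)$ and $w',\bx'=\cO(\epsilon/r_0)$. Both $\epsilon$ and $\epsilon/s$ are taken to be sufficiently small. The implied constants below depend on $K$, on the constants in these bounds and on the proportions of the shell. They do not depend on $m_\pm$ or on the higher derivatives of $f$.

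We use the following comparison. Suppose that $|\zeta|\le\zeta_0$ and $\operatorname{sgn}(\zeta)\nabla^2\zeta\ge\lambda^2|\zeta|-S$ in the shell, for a constant $S\ge0$. Then
\begin{equation}
|\zeta|\le\frac S{\lambda^2}+\zeta_0\,\frac{r_2}r\left[e^{-\lambda(r-r_1)}+e^{-\lambda(r_2-r)}\right].
\label{comp}
\end{equation}
Indeed, the right-hand side solves the corresponding equality and dominates $|\zeta|$ on the boundary, so the maximum principle applies. We shall take $\lambda^2=m_+^2/(2K)$. In a slightly smaller shell, the last term is then $\cO\bigl(\zeta_0(m_+r_0)^{-2}\bigr)$. We also set $\delta_1=m_-/m_++(m_+r_0)^{-2}\le\delta$.

The scalar equations have the form
\begin{equation}
\nabla^2\bx=\mathsf P\bX-\frac{2e^{2w}V}{1+u}\,\bm e_u+\bm Q,
\qquad
\mathsf P=e^{2w}\operatorname{diag}\left(1,\frac{1+v/s}{1+u}\right),
\label{form}
\end{equation}
where $\bm Q$ collects the terms quadratic in $\bx'$. The matrix $\mathsf P$ is close to the identity, $\mathsf P'=\cO(1/r_0)$, and $\bm Q=\cO(\epsilon/r_0^2)$.

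\paragraph{The heavy field.}
Equations~\eqref{Hbounds} and \eqref{Xbounds} give
\begin{equation}
\operatorname{sgn}(x_+)X_+\ge\frac{m_+^2}K|x_+|-\cO(m_+m_-\epsilon),
\qquad X_-=\cO(m_+m_-\epsilon),
\qquad V=\cO\bigl(\epsilon m_+^2|x_+|+\epsilon^2m_-^2\bigr).
\end{equation}
For small $\epsilon$, the $+$ component of Eq.~\eqref{form} therefore implies
\begin{equation}
\operatorname{sgn}(x_+)\nabla^2x_+\ge\lambda^2|x_+|-\cO(m_+^2\delta_1\epsilon).
\end{equation}
By Eq.~\eqref{comp}, $x_+=\cO(\delta_1\epsilon)$, and hence $\|\bx\|=\cO(m_+\delta_1\epsilon)$. Using Eq.~\eqref{Xbounds} again,
\begin{equation}
X_+=\cO(m_+^2\delta_1\epsilon),\qquad X_-=\cO(\delta\epsilon/r_0^2),\qquad V=\cO(\delta\epsilon^2/r_0^2).
\label{small}
\end{equation}

\paragraph{Its gradient.}
Equations~\eqref{form} and \eqref{small} give $\bx''=\cO(m_+^2\delta_1\epsilon)$. We differentiate Eq.~\eqref{form}, using $\bX'=\sH\bx'$, $V'=\bX\cdot\bx'$ and $\bm Q'=\cO(|\bx''|/r_0+\epsilon/r_0^3)$. The $+$ component is
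\begin{equation}
\nabla^2x_+'=\left(\mathsf P_{++}\sH_{++}+\frac2{r^2}\right)x_+'+\cO(m_+^2\delta_1\epsilon/r_0).
\end{equation}
A second application of Eq.~\eqref{comp} gives $x_+'=\cO(\delta_1\epsilon/r_0)$.

\paragraph{The light field.}
Varying the action \eqref{einstein} with respect to $x_-$ at fixed $x_+$ gives a combination of the scalar equations that does not contain $X_+$:
\begin{equation}
\Pi'=\frac{r^2}2\frac{\partial\mathcal G_{ij}}{\partial x_-}x_i'x_j'+r^2e^{2w}\frac{\partial}{\partial x_-}\frac V{(1+u)^2},
\qquad \Pi\equiv r^2\mathcal G_{-j}\,x_j' .
\end{equation}
With $h(x_-)$ as in Eq.~\eqref{h}, the preceding estimates give
\begin{equation}
\Pi=r^2h^2x_-'+\cO(\delta\epsilon r_0),
\qquad
\Pi'=r^2h\,\frac{dh}{dx_-}\,(x_-')^2+\cO(\delta\epsilon).
\end{equation}
It follows that $(\Pi/h)'=\cO(\delta\epsilon)$. Since $\varphi'=hx_-'$, the quantity $r^2\varphi'$ is constant up to $\cO(\delta\epsilon r_0)$. By Eqs.~\eqref{weq} and \eqref{small}, the same is true of $r^2w'$. One more integration gives Eq.~\eqref{decouple}.

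\section{Reduction to known cases}
\label{appB}

\paragraph{Quadratic $f$.}
For $f_3=0$ and $m_-\to0$, Eq.~\eqref{cubic} gives $C_{--+}=-\frac12m_+^2\sin^2\theta\,(\sin\theta+\cos\theta/s)$. When $m_+r\gg1$, the $r^{-2}$ part of Eq.~\eqref{W2} is
\begin{equation}
-\frac{A_-^2}{r^2}\left[\frac{\sin^2\theta}8+\frac{\sin\theta\;C_{--+}}{4m_+^2}\right]
=-\frac{A_-^2}{8r^2}\sin^2\theta\left(\cos^2\theta-\frac{\sin\theta\cos\theta}s\right).
\end{equation}
The calculations of Sects.~\ref{second} and \ref{hier} thus give the same $\beta$.

\paragraph{The theory $R+\xi(\cR)$.}
In this limit $f_{,R}=1$, so Eq.~\eqref{uv} gives $u+sv=0$. Hence $\tan\theta=-1/s$ and $\chi=s^2/(1+s^2)=-\xi^{(0)}_{,\cR}$. The square bracket in Eq.~\eqref{beta} equals one, and
\begin{equation}
\beta-1=-\frac{\xi^{(0)}_{,\cR}\bigl(1+\xi^{(0)}_{,\cR}\bigr)}{18\bigl(1-\xi^{(0)}_{,\cR}/3\bigr)^2}.
\end{equation}
This is the light-field limit of Eq.~(29) of \cite{Dyadina}.

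\paragraph{Metric $f(R)$ gravity with a long-ranged scalar.}
For $\chi=1$ we have $\gamma=1/2$ and $\beta=1$, and Eq.~\eqref{adv} gives $2/3$ of the advance in GR. This agrees with the Brans-Dicke factor $(4+3\omega)/(6+3\omega)$ at $\omega=0$. The expression obtained from the linearized metric would give $5/6$.

\end{document}
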